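\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstar}{$\mathrm{C}^*$}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Proj}{Pr}
\DeclareMathOperator{\orc}{orc}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short approach to support expansion and quantum uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braga, Eisner, and Sherman proved that support expansion \cstar-algebras are quantum uniform Roe algebras, that they agree with their vector counterparts over abelian von Neumann algebras, and that the vector counterparts are not quantum uniform Roe algebras in general. We give short, self-contained proofs of all three statements. The first comes from measuring supports of sets of vectors, and the second from counting the zeros of a polynomial. The third holds because quantum uniform Roe algebras are stable under amplification, whereas the transpose preserves rank only until it is amplified.
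\end{abstract}

\maketitle

\section{Introduction}

The uniform Roe algebra of a coarse space $X$ is assembled from the operators on $\ell_2(X)$ whose matrices live on entourages \cite{Roe}. Using N. Weaver's quantum relations \cite{Weaver} in place of entourages, B. M. Braga, J. Eisner, and D. Sherman \cite{BES} extended this construction from $\ell_\infty(X)$ to any von Neumann algebra $\cM\subset\cB(H)$. Their principal new examples, which go back to Eisner's dissertation \cite{Eisner} and are studied further in \cite{BES2}, come from a trace on $\cM$. One takes the operators which, together with their adjoints, enlarge the trace of supports by at most a constant factor, and then passes to the norm closure. The condition may be tested on projections, giving the \emph{support expansion \cstar-algebra}, or on vectors, giving the \emph{vector support expansion \cstar-algebra}.

Much of \cite{BES} is foundational, and no statement there is labeled as the main theorem. We take its main result to be the following three-part answer to the question of whether these algebras come from quantum coarse geometry.\footnote{Statement numbers refer to the arXiv versions of \cite{BES} and \cite{BES2}. We do not revisit the general theory of morphisms in \cite[Section 6]{BES}.}
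\begin{enumerate}
\item[(A)] The projection version is always the quantum uniform Roe algebra of an explicit operator reflexive quantum coarse structure, and the identification holds already before taking closures \cite[Theorem 5.5]{BES}.
\item[(B)] For abelian $\cM$ the two conditions are equivalent, with the same constant \cite[Theorem 5.10]{BES}.
\item[(C)] For $\cB(\ell_2)$ in standard form, no quantum coarse structure produces the vector version \cite[Theorem 5.12]{BES}.
\end{enumerate}
We prove all three at full strength. Only definitions are imported from \cite{BES}, and these are collected in Section \ref{SecPrelim}.

In Section \ref{SecA} we write both conditions as a single inequality $d(SX)\leq\lambda\, d(X)$, where $S$ is a set of operators, $X$ is a set of vectors, and $d$ is the trace of the support. This inequality passes to unions, products, and reflexive closures, and (A) follows (Theorem \ref{ThmA}). The original proof of (A) is not long, and the gain here is one of economy: there is no need to compose and join projection-valued control functions, or to study the relations that they define. The corresponding estimates for single operators appear in \cite[Proposition 5.2]{BES}, and the link between reflexivity and maps on subspaces is due to J. A. Erdos \cite{Erdos}.

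Section \ref{SecB} proves (B) (Theorem \ref{ThmB}). The earlier argument, in \cite[Lemma 5.11]{BES} and \cite[Section 2]{BES2}, constructs by induction a linear combination of given vectors in which no cancellation occurs, each step using an uncountable orthogonal family of projections. We keep the idea of varying a scalar parameter, but we average over finitely many explicit combinations. That cancellation is rare then follows from the bound on the number of zeros of a polynomial, just as for Reed--Solomon codes \cite{RS}.

The largest simplification is in the proof of (C), given in Section \ref{SecC} (Theorem \ref{ThmC}). In \cite{BES} one approximates the transpose map by an element of a quantum relation, builds a weighted double series from the approximant, proves its convergence, compares it with a second series, and reaches a numerical contradiction by estimating the rank of a meet of projections. We retain the transpose, and also the aim of sending a rank one vector to a vector that is spread evenly over many dimensions. Everything else is replaced by one observation: for isometries $w_i\in\cM'$ with orthogonal ranges, the endomorphism $x\mapsto\sum_i w_ixw_i^*$, familiar from the theory of Cuntz algebras, preserves every quantum uniform Roe algebra. A one-line estimate shows that it moves the transpose to distance $1$ from the vector support expansion \cstar-algebra. Behind the estimate is a well-known fact of quantum information theory, namely that the swap gate creates no entanglement by itself but creates a great deal when ancillas are present (see, e.g., \cite{LSW,WSB}).

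\section{Preliminaries: supports and quantum coarse structures}\label{SecPrelim}

\subsection{Basic notation}
Throughout, $\cM\subset\cB(H)$ is a von Neumann algebra, $\tau$ is a faithful normal semifinite trace on it, and $\Proj(\cM)$ is its projection lattice. We write $p^\perp=1-p$ and agree that $0\cdot\infty=0$. For $S,T\subset\cB(H)$ and $X\subset H$, the sets $S^*$, $ST$, and $SX$ are formed elementwise.

Given $X\subset H$, let $s(X)$ be the least projection in $\cM$ that fixes every vector of $X$, and put
\[d(X)=\tau(s(X)).\]
We drop the braces around singletons. In the notation of \cite{BES}, $s(\xi)=s^\cM(\xi)$ and $s(aH)=s^\cM_\ell(a)$. Since $s$ turns unions into joins, $d$ is monotone, and
\begin{equation}\label{EqD}
d(X\cup Y)\leq d(X)+d(Y),\qquad d(X)=\sup\{d(F):\, F\subset X\text{ finite}\}.
\end{equation}
The first formula is the standard inequality $\tau(p\vee q)\leq\tau(p)+\tau(q)$, and the second is normality of $\tau$.

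\subsection{Quantum coarse structures}
A \emph{quantum relation} is a weak$^*$-closed subspace $\cV\subset\cB(H)$ with $\cM'\cV\cM'\subset\cV$. A \emph{quantum coarse structure} is a family $\mathscr V$ of quantum relations that has $\cM'$ as a member and is stable under passing to smaller quantum relations and under forming
\[\cV^*,\qquad\overline{\cV+\cW}^{w^*},\qquad\overline{\Span}^{w^*}(\cV\cW).\]
The union of its members is the \emph{algebraic quantum uniform Roe algebra} $\cstu[\cM,\mathscr V]$, whose norm closure is the \emph{quantum uniform Roe algebra} $\cstu(\cM,\mathscr V)$.

The \emph{operator reflexive closure} $\orc(S)$ of $S\subset\cB(H)$, also known as the Loginov--Shulman reflexive hull of $\Span S$, consists of the operators $a$ such that $pSq=0\Rightarrow paq=0$ for all projections $p,q\in\cB(H)$. Equivalently,
\[\langle S\xi,\eta\rangle=0\ \Rightarrow\ \langle a\xi,\eta\rangle=0,\qquad\forall\xi,\eta\in H.\]
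It is a weak$^*$-closed subspace containing $S$, and $\orc(S)^*=\orc(S^*)$. If $S$ is an $\cM'$-bimodule, so is $\orc(S)$: for $x,y\in\cM'$, apply the displayed implication to the pair $(y\xi,x^*\eta)$. A quantum coarse structure is \emph{operator reflexive} if it is stable under $\orc$.

\subsection{Support expansion}

\begin{definition}(\cite[Section 5]{BES}).\label{DefConstrained}
Let $0\leq\lambda<\infty$. An operator $a\in\cB(H)$ is \emph{$\lambda$-constrained} if
\[d(aqH),\ d(a^*qH)\leq\lambda\,\tau(q),\qquad\forall q\in\Proj(\cM),\]
and \emph{$\lambda$-vector constrained} if
\[d(a\xi),\ d(a^*\xi)\leq\lambda\, d(\xi),\qquad\forall\xi\in H.\]
When $\lambda$ is omitted, we mean that some $\lambda$ works. The norm closures of the constrained and of the vector constrained operators are, respectively, the \emph{support expansion \cstar-algebra} and the \emph{vector support expansion \cstar-algebra}.
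\end{definition}

\begin{definition}(\cite[Section 5.1]{BES}).\label{DefVtau}
A quantum relation $\cV$ belongs to $\mathscr V_\tau$ if there are $\lambda<\infty$ and maps $\varphi,\psi:\Proj(\cM)\to\Proj(\cM)$ such that, for all $a\in\cV$ and $q\in\Proj(\cM)$,
\[s(aqH)\leq\varphi(q),\qquad s(a^*qH)\leq\psi(q),\qquad\tau(\varphi(q)),\ \tau(\psi(q))\leq\lambda\,\tau(q).\]
\end{definition}

\section{Expansion for sets of operators}\label{SecA}

We say that $S\subset\cB(H)$ has \emph{expansion at most $\lambda$} if
\begin{equation}\label{EqExp}
d(SX)\leq\lambda\, d(X),\qquad\forall X\subset H.
\end{equation}
Enlarging $X$ to $s(X)H$ does not change $d(X)$, so it suffices to test \eqref{EqExp} on the sets $X=qH$ with $q\in\Proj(\cM)$. In particular, $a$ is $\lambda$-constrained exactly when $\{a\}$ and $\{a^*\}$ have expansion at most $\lambda$.

\begin{theorem}\label{ThmA}
The family $\mathscr V_\tau$ is an operator reflexive quantum coarse structure, and the members of $\cstu[\cM,\mathscr V_\tau]$ are precisely the constrained operators. Hence the support expansion \cstar-algebra is $\cstu(\cM,\mathscr V_\tau)$.
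\end{theorem}

\begin{proof}
Let $\mathscr S$ consist of all sets $S\subset\cB(H)$ such that $S$ and $S^*$ have finite expansion. The least possible choices in Definition \ref{DefVtau} are $\varphi(q)=s(\cV qH)$ and $\psi(q)=s(\cV^*qH)$, so $\mathscr V_\tau$ is the family of quantum relations in $\mathscr S$.

Clearly $\mathscr S$ is stable under subsets and adjoints, and $\cM'\in\mathscr S$ because $s(\cM'X)=s(X)$. If $S$ and $T$ have expansion at most $\lambda$ and $\mu$, then
\[d((S\cup T)X)\leq(\lambda+\mu)\,d(X),\qquad d(STX)\leq\lambda\,d(TX)\leq\lambda\mu\,d(X).\]
Also, $\orc(S)$ has expansion at most $\lambda$, since $s(SqH)^\perp Sq=0$ forces $s(SqH)^\perp\orc(S)q=0$. The same applies to $S^*$ and $T^*$. Thus $\mathscr S$ is stable under finite unions, products, and $\orc$, and therefore under weak$^*$-closed spans. This proves the first assertion.

Elements of members of $\mathscr S$ are constrained. Conversely, if $a$ is constrained, then $\{a\}\in\mathscr S$, so $a\in\overline{\Span}^{w^*}(\cM'a\cM')\in\mathscr V_\tau$.
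\end{proof}

\section{The abelian case: counting zeros}\label{SecB}

The projection condition is \eqref{EqExp} for all sets $X$, and the vector condition is \eqref{EqExp} for singletons. So the former always implies the latter.

\begin{theorem}\label{ThmB}
If $\cM$ is abelian, then an operator is $\lambda$-constrained if and only if it is $\lambda$-vector constrained. In particular, the two \cstar-algebras of Definition \ref{DefConstrained} coincide.
\end{theorem}

\begin{proof}
Let $a$ be $\lambda$-vector constrained. By \eqref{EqD} and the symmetry between $a$ and $a^*$, we need only show that $d(aX)\leq\lambda\,d(X)$ for a finite set $X=\{\xi_0,\dots,\xi_n\}$. For $t=1,2,\dots$ put
\[\xi(t)=\xi_0+t\xi_1+\dots+t^n\xi_n,\qquad p_t=s(a\xi(t)),\qquad p=s(aX).\]
Then $p_t\leq p$ and $\tau(p_t)\leq\lambda\,d(\xi(t))\leq\lambda\,d(X)$.

Let $r$ be the product of the commuting projections $p-p_t$ over $n+1$ distinct values of $t$. The $H$-valued polynomial $ra\xi(t)$ has degree at most $n$ and vanishes at these values, so its coefficients $ra\xi_j$ are all zero. Thus $r\leq p^\perp$, and as $r\leq p$, we get $r=0$. Viewing $\cM$ as an algebra of functions, this says that at any point at most $n$ of the $p_t$ differ from $p$. Hence, for $N>n$,
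\[(N-n)\,p\leq p_1+\dots+p_N,\qquad\text{so}\qquad(N-n)\,d(aX)\leq N\lambda\,d(X).\]
Divide by $N$ and let $N\to\infty$.
\end{proof}

\section{The counterexample: amplifying the transpose}\label{SecC}

We identify the Hilbert--Schmidt matrices with $H=\ell_2\otimes\ell_2$ by $e_{ij}\mapsto\delta_i\otimes\delta_j$, where $(\delta_i)_{i\geq1}$ is the usual basis. Left multiplication by $\cB(\ell_2)$, which is its standard form, becomes $\cM=\cB(\ell_2)\otimes1$. Rescaling the trace has no effect on Definition \ref{DefConstrained}, so we take $\tau=\Tr$. Then $d(\xi)$ is the rank of the matrix $\xi$.

\begin{theorem}\label{ThmC}
Let $\cA$ be the vector support expansion \cstar-algebra of $\cM=\cB(\ell_2)\otimes1\subset\cB(\ell_2\otimes\ell_2)$. Then $\cA\neq\cstu(\cM,\mathscr V)$ for every quantum coarse structure $\mathscr V$.
\end{theorem}

\begin{proof}
Choose isometries $v_1,v_2,\ldots\in\cB(\ell_2)$ with pairwise orthogonal ranges, let $w_i=1\otimes v_i\in\cM'$, and define
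\[\Phi(x)=\sum_i w_ixw_i^*,\qquad x\in\cB(H).\]
The sum is block diagonal, so it converges weak$^*$ and $\Phi$ is a linear isometry. Each quantum relation, being a weak$^*$-closed $\cM'$-bimodule, is invariant under $\Phi$. By continuity, so is each $\cstu(\cM,\mathscr V)$. We show that $\cA$ is not.

The transpose $u:\delta_i\otimes\delta_j\mapsto\delta_j\otimes\delta_i$ is a self-adjoint unitary that preserves rank, so $u\in\cA$. Since $\Phi(u)w_i=w_iu$, the operator $\Phi(u)$ sends the unit vector
\[\xi_n=\frac1{\sqrt n}\sum_{i=1}^n\delta_1\otimes v_i\delta_i\qquad\text{to}\qquad\eta_n=\frac1{\sqrt n}\sum_{i=1}^n\delta_i\otimes v_i\delta_1.\]
Let $b$ be $\lambda$-vector constrained. As $d(\xi_n)=1$, we have $s(b\xi_n)=p\otimes1$ for a projection $p$ with $\Tr(p)\leq\lambda$. Now $p^\perp\otimes1$ annihilates $b\xi_n$, and the vectors $v_i\delta_1$ are orthonormal, so
\[\|\Phi(u)-b\|^2\geq\|(p^\perp\otimes1)\eta_n\|^2=1-\frac1n\sum_{i=1}^n\|p\delta_i\|^2\geq1-\frac\lambda n.\]
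Letting $n\to\infty$ gives $\|\Phi(u)-b\|\geq1$. Hence $\Phi(u)\notin\cA$.
\end{proof}

This completes the proofs of (A), (B), and (C). We close with two by-products of the last argument.

\begin{remark}
The transpose lies at distance exactly $1$ from every quantum uniform Roe algebra on $\cM$ that is contained in $\cA$, and in particular from the support expansion \cstar-algebra. Indeed, if $x$ belongs to such an algebra, then $\Phi(x)\in\cA$, so $\|u-x\|=\|\Phi(u)-\Phi(x)\|\geq1$. Equality holds at $x=0$.
\end{remark}

\begin{remark}
Theorem \ref{ThmC} also holds for any $\mathrm{II}_\infty$-factor $\cM\subset\cB(L_2(\cM,\tau))$ that admits a trace-preserving $^*$-antiautomorphism $\theta$, for instance the hyperfinite one. Define $\Phi$ from any sequence of isometries $w_i\in\cM'$ with orthogonal ranges, and let $u$ be the unitary $\hat x\mapsto\widehat{\theta(x)}$. The left support of $u\xi$ is the image under $\theta$ of the right support of $\xi$, and the two supports of $\xi$ have the same trace by polar decomposition. The same reasoning applies to $u^*$, so $u$ is $1$-vector constrained.

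Now pick $e\in\Proj(\cM)$ with $\tau(e)=1$, and partial isometries $x_i\in\cM$ such that $x_ix_i^*=e$ and the $x_i^*x_i$ are pairwise orthogonal. The unit vector $\xi_n=n^{-1/2}\sum_{i\leq n}w_i\hat x_i$ is fixed by $e$. If $b$ is $\lambda$-vector constrained and $p=s(b\xi_n)$, then
\[\|p\,\Phi(u)\xi_n\|^2=\frac1n\sum_{i=1}^n\tau\big(p\,\theta(x_i^*x_i)\big)\leq\frac{\tau(p)}n\leq\frac\lambda n,\]
and $\|\Phi(u)-b\|\geq1$ follows as before.
\end{remark}

\end{document}
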